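\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,widest=iii,label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
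\newcommand{\U}{\mathfrak{u}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\title{Banach spaces without efficient packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The simultaneous packing and covering constant $\gamma(\X)$ of an infinite-dimensional Banach space and its lattice version $\gamma^*(\X)$ lie between $1$ and $2$. De Bernardi, Russo, Sezgek, and Somaglia found spaces of density $\omega_\omega$ with $\gamma(\X)=2$ and asked for separable or super-reflexive ones. We show that there are none, and we find the exact thresholds:
\begin{enumerate}
\item $\gamma^*(\X)<2$ if $\X$ is separable, super-reflexive, or reflexive of regular density;
\item spaces with $\gamma(\X)=2$ exist in every uncountable density, while the least density of a reflexive one is $\omega_\omega$;
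\item there is a Banach space that is tiled by translates of its unit ball and has $\gamma^*(\X)=2$.
\end{enumerate}
The separable case strengthens the Elton--Odell theorem. We also give a norm on $\ell_2$ with $\gamma>\sqrt2$ and prove that $\gamma^*(\C(\K))=1$ for all compact metric spaces $\K$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Following Rogers \cite{Rogers}, one can measure the quality of a packing by the factor by which its members must be enlarged in order to cover the space. For packings by unit balls in a normed space $\X$, the infimum of these factors is the \emph{simultaneous packing and covering constant} $\gamma(\X)$. If the centres are required to form a subgroup, one obtains the \emph{lattice} constant $\gamma^*(\X)$. Doubling the balls of any maximal packing gives a covering. Thus $\gamma(\X)\leq2$, and equality means that no packing of $\X$ does better than this trivial bound.

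Let us review what is known in infinite dimensions. Swanepoel \cite{Swanepoel} computed $\gamma(\ell_p)=2^{1-1/p}$. De Bernardi, Russo, and Somaglia \cite{DRS} proved that $\gamma^*(\X)\leq2$ for every infinite-dimensional $\X$. Together with an estimate of Casini, Papini, and Zanco \cite{CPZ}, in the generality of \cite[Section 2.3]{DRSS}, this gives
\begin{equation}\label{eq:known}
\frac{2}{K(\X)}\leq\gamma(\X)\leq\gamma^*(\X)\leq2,
\end{equation}
where $K(\X)$ is the Kottman constant. The Elton--Odell theorem \cite{EO} states that $K(\X)>1$, so the lower bound is never $2$. Nevertheless, De Bernardi, Russo, Sezgek, and Somaglia \cite[Theorem B(V)]{DRSS} constructed Banach spaces of density $\omega_\omega$ with $\gamma(\X)=2$, among them reflexive and octahedral ones. They also proved that $\gamma^*(\X)<2$ under isometric assumptions such as uniform convexity. Their bound for super-reflexive spaces \cite[Theorem B(IV)]{DRSS} reduces to $\gamma^*(\X)\leq 2$ whenever a certain modulus of the norm vanishes at $1$. This led them to the following question.

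\begin{problem}[{\cite[Problem 7.5]{DRSS}}]\label{prob:main}
Can a separable normed space, or a super-reflexive one, satisfy $\gamma(\X)=2$?
\end{problem}

Our first result answers both questions in the negative, even for lattice packings.

\begin{mainth}\label{mth:A}
An infinite-dimensional normed space $\X$ satisfies $\gamma^*(\X)<2$ in each of the following cases:
\begin{enumerate}[label=\textup{(\Roman*)},widest=III]
\item $\X$ is separable (Theorem~\ref{thm:sep});
\item $\X$ is isomorphic to a uniformly convex space (Theorem~\ref{thm:super});
\item $\X$ is reflexive and its density is a regular cardinal (Theorem~\ref{thm:refl}).
\end{enumerate}
\end{mainth}

By Enflo's theorem \cite{Enflo}, (II) covers all super-reflexive spaces, and the bound that we obtain there is the same for all equivalent norms. In view of \eqref{eq:known}, (I) implies the Elton--Odell theorem, which is not used in our proof. In fact, (I) says that one can find a $(1+\e)$-separated set that is at the same time $1$-dense and a subgroup. The next result shows that (I) fails in every larger density.

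\begin{mainth}\label{mth:B}
For every uncountable cardinal $\kappa$ and every $p\in[1,\infty)$,
\[ \gamma\Big(\big(c_0(\kappa)\oplus c_0(\kappa)\oplus\cdots\big)_{\ell_p}\Big)=2. \]
\end{mainth}

Finite-dimensional spaces have $\gamma(\X)<2$ \cite[Section 5.1]{DRSS}. Hence \emph{a Banach space of density $\kappa$ with $\gamma(\X)=2$ exists if and only if $\kappa$ is uncountable}. For $p=1$ the space above is octahedral, so the density of the octahedral example in \cite{DRSS} drops from $\omega_\omega$ to the optimal value $\omega_1$. On the other hand, all infinite cardinals below $\omega_\omega$ are regular. Therefore \emph{the reflexive example in \cite{DRSS} has the least possible density}.

We next compare the two constants. Problem 7.6 in \cite{DRSS} asks whether they can differ. Ahrend and Dutour Sikiri\'c \cite{AD} recently showed that they do for the Euclidean space of dimension five, where $\gamma\leq 1.4231$ and $\gamma^*\approx1.4495$. To our knowledge, no infinite-dimensional example was known. We give one in which the gap is as large as \eqref{eq:known} allows.

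\begin{mainth}\label{mth:C}
There is a Banach space $\X$ that admits a tiling by balls of radius $1$ and satisfies $\gamma^*(\X)=2$. In particular, $\gamma(\X)=1$ and $\gamma^*(\X)=2$.
\end{mainth}

In contrast, by the Venkov--McMullen theorem \cite{McMullen}, a convex body that tiles $\R^n$ by translations also admits a lattice tiling. Our last result answers \cite[Problem 7.4]{DRSS} and the question on metrisable compacta in \cite[Problem 7.3]{DRSS}.

\begin{mainth}\label{mth:D}\leavevmode
\begin{enumerate}[label=\textup{(\Roman*)},widest=III]
\item $\gamma(\ell_2\oplus_p\R)>\sqrt2=\gamma(\ell_2)$ for every $p\in(2,\infty)$ (Theorem~\ref{thm:hilbert}).
\item $\gamma^*(\C(\K))=1$ for every compact metric space $\K$ (Theorem~\ref{thm:CK}).
\end{enumerate}
\end{mainth}

Let us outline the proofs. As in \cite{DRS} and \cite[Theorem 4.1]{DRSS}, which build on an idea of Klee \cite{Klee}, we construct subgroups by adding one generator at a time. The construction in \cite{DRSS} needs, for each subspace of smaller density, a unit vector that is far from the whole unit sphere of that subspace, and such vectors often do not exist. In Section~\ref{sec:subgroups} we show that it suffices to move away from all previous lattice points \emph{but one}. Section~\ref{sec:sep} treats separable spaces. Its main tool is a combinatorial lemma showing that the required vectors exist unless $\X$ contains $c_0$; spaces that contain $c_0$ are handled directly. Reflexive spaces are the subject of Section~\ref{sec:refl}. In Section~\ref{sec:two} we prove Theorems~\ref{mth:B} and~\ref{mth:C} by a closing-off argument, and in Section~\ref{sec:classical} we prove Theorem~\ref{mth:D}. Section~\ref{sec:problems} lists what remains open.

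\section{Preliminaries}
All spaces are real. We write $B_\X$ and $S_\X$ for the closed unit ball and the unit sphere of $\X$, and $\widehat\X$ for its completion. The density $\dens(\X)$ is the least cardinality of a set with dense span. If $\X$ is infinite dimensional, we call a subspace \emph{small} if it is the linear span of fewer than $\dens(\X)$ vectors. Small subspaces are not dense, and in a separable space they are the finite-dimensional ones. The modulus of convexity of a space $\Y$ is
\[ \delta_\Y(\e)=\inf\big\{1-\tfrac12\|x+y\|\colon x,y\in B_\Y,\ \|x-y\|\geq\e\big\}; \]
it satisfies $\delta_\Y(\e)\leq\e/2$.

A set $\D\subseteq\X$ is \emph{$s$-separated} if distinct points of $\D$ have distance at least $s$. It is \emph{$r$-dense} if the closed balls of radius $r$ centred in $\D$ cover $\X$. Thus $\gamma(\X)$ is the infimum of those $r$ for which there is a $2$-separated and $r$-dense set. By scaling,
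\begin{equation}\label{eq:scale}
\frac2{\gamma(\X)}=\sup\{s>0\colon \X\text{ contains an $s$-separated and $1$-dense set}\},
\end{equation}
and the same holds for $\gamma^*(\X)$ with subgroups in place of sets. The Kottman constant $K(\X)$ is the supremum of those $s$ for which $B_\X$ contains an infinite $s$-separated set.

We use the following classical results; see \cite{AK} for the first two and \cite{DGZ} for the third.
\begin{enumerate}
\item (Bessaga--Pe\l czy\'nski) A Banach space contains $c_0$ if it contains a sequence $(y_j)$ with $\inf_j\|y_j\|>0$ such that the sums $\sum_{j\leq k}\pm y_j$ are uniformly bounded.
\item (James) A Banach space that contains $c_0$ contains $(1+\delta)$-isomorphic copies of $c_0$ for every $\delta>0$.
\item The norm of a non-zero reflexive space is Fr\'echet differentiable at some unit vector.
\end{enumerate}
We also need two facts about a regular uncountable cardinal $\kappa$; see \cite{Jech}. By the $\Delta$-system lemma, among any $\kappa$ finite sets there are $\kappa$ whose pairwise intersections all equal one set, the \emph{root}. By Fodor's lemma, a function $\varrho$ on the non-zero limit ordinals below $\kappa$ with $\varrho(\sigma)<\sigma$ for all $\sigma$ is constant on an unbounded set.

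\section{Constructions of discrete subgroups}\label{sec:subgroups}
All our proofs that $\gamma^*(\X)<2$ rest on the following extension step.

\begin{lemma}\label{lem:ext}
Let $0<t\leq\frac17$, let $\Lambda$ be a $(1+t)$-separated subgroup of $\X$, and let $u\in\X$ satisfy $\dist(u,\Lambda)\geq1$. Put $\Z=\spn(\Lambda\cup\{u\})$. Assume that $x\in B_\X$ and $d_0\in\Lambda$ satisfy
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dist(x,\Z)\geq\frac23$;
\item $\|u-d+x\|\geq1+3t$ and $\|u-d-x\|\geq1+3t$ for all $d\in\Lambda\setminus\{d_0\}$.
\end{enumerate}
Then there is $g\in(1-t)x+\Z$ such that $\Lambda+\ZZ g$ is $(1+t)$-separated and contains a point at distance at most $1$ from $u$.
\end{lemma}

\begin{proof}
Let $w=u-d_0$. Take $f\in S_{\X^*}$ with $f(w)=\|w\|$ and a sign $\theta$ with $\theta f(x)\geq0$. Define
\[ c=u+t\frac{w}{\|w\|}+\theta(1-t)x,\qquad g=\theta c. \]
Then $\|c-u\|\leq1$. It remains to check that $\|kc-d\|\geq1+t$ for all $d\in\Lambda$ and all integers $k\geq1$. First, $\|c-d_0\|\geq f(c-d_0)\geq\|w\|+t\geq1+t$. If $d\neq d_0$, then (b) gives $\|c-d\|\geq\|u-d+\theta x\|-2t\geq1+t$. Finally, if $k\geq2$, then (a) gives $\|kc-d\|\geq\frac43(1-t)\geq1+t$.
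\end{proof}

We always use the lemma in the same way. Let $\kappa=\dens(\X)$ be infinite and let $(u_\xi)_{\xi<\kappa}$ be dense in $\X$. Start with $\Lambda=\{0\}$. At step $\xi$, do nothing if $\dist(u_\xi,\Lambda)<1$, and otherwise enlarge $\Lambda$ by applying Lemma~\ref{lem:ext} to $u=u_\xi$. Take unions at limit steps. At each step the subspace $\Z$ is small. If suitable $x$ and $d_0$ can be found at every step, the final subgroup is $(1+t)$-separated and $r$-dense for all $r>1$. Hence $\gamma^*(\X)\leq2/(1+t)$. We refer to this procedure as the \emph{greedy construction}.

One way to ensure that there is at most one exceptional point $d_0$ is to keep the subgroup discrete for an auxiliary seminorm.

\begin{proposition}\label{prop:criterion}
Let $\X$ be infinite dimensional, let $q\leq\|\cdot\|$ be a seminorm on $\X$, and let $0<\e\leq\frac3{10}$. Assume that for every small subspace $\Z$ there is $x\in B_\X$ such that
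\begin{enumerate}
\item $q(x+w)\geq\frac34$ for all $w\in\Z$;
\item $\|x+w\|\geq1+\e$ for all $w\in\Z$ with $q(w)\geq\frac13$.
\end{enumerate}
Then $\gamma^*(\X)\leq2/(1+\e/3)$.
\end{proposition}

\begin{proof}
We run the greedy construction with $t=\e/3$, keeping the additional property that $q(d)\geq\frac23$ for all non-zero $d\in\Lambda$. Given $\Lambda$ and $u$, at most one $d\in\Lambda$ has $q(u-d)<\frac13$. Let $d_0$ be this point, or $0$ if there is none. Take $x$ as in the assumption for $\Z=\spn(\Lambda\cup\{u\})$. Then (i) implies (a), and (ii), applied to $w=\pm(u-d)$, implies (b). The new generator $g$ lies in $(1-t)x+\Z$. So, for $d\in\Lambda$ and $k\neq0$, (i) gives $q(d+kg)\geq\frac34(1-t)\geq\frac23$, as required.
\end{proof}

\section{Separable spaces}\label{sec:sep}
In this section we prove Theorem~\ref{mth:A}(I). The argument depends on whether or not $\widehat\X$ contains $c_0$.

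\subsection{Spaces without copies of \texorpdfstring{$c_0$}{c0}}
The next lemma is the core of the proof, and it will be used again in Section~\ref{sec:refl}. Its assumption provides arbitrarily long sums that stay bounded, but each summand depends on those chosen before it. We remove this dependence by passing to a minimal invariant set of ultrafilters, a device familiar from Ramsey theory \cite{HS}.

\begin{lemma}\label{lem:cube}
Let $C_1\supseteq C_2\supseteq\cdots$ be non-empty bounded subsets of a normed space $\X$, let $F_1,F_2,\dots$ be finite subsets of $\X$, and let $\eta>0$. Assume that
\begin{enumerate}
\item for every $n$ and every $x\in C_{n+1}$ there is $v\in F_n$ with $x+v\in C_n$;
\item $\|v-v'\|\geq\eta$ whenever $v\in F_n$, $v'\in F_m$, and $n\neq m$.
\end{enumerate}
Then $\widehat\X$ contains $c_0$.
\end{lemma}

\begin{proof}
Consider the compact space of all ultrafilters on the set $\X$, whose topology is generated by the clopen sets $[A]=\{\U\colon A\in\U\}$, $A\subseteq\X$. The set $\Omega=\bigcap_n[C_n]$ is closed and non-empty. Let $\U\in\Omega$. By (i), the finitely many sets $C_n-v$, $v\in F_n$, cover $C_{n+1}$. So we can choose $v_n(\U)\in F_n$ with $C_n-v_n(\U)\in\U$. Fix a free ultrafilter $\mathfrak v$ on $\N$ and define
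\[ \Phi(\U)=\big\{A\subseteq\X\colon\{n\in\N\colon A-v_n(\U)\in\U\}\in\mathfrak v\big\}. \]
This is an ultrafilter on $\X$. It contains each $C_m$, because $C_m-v_n(\U)\supseteq C_n-v_n(\U)$ for $n\geq m$. Thus $\Phi$ maps $\Omega$ into itself. (We do not claim that $\Phi$ is continuous.)

By compactness and Zorn's lemma, there is a minimal non-empty closed set $\Sigma\subseteq\Omega$ with $\Phi(\Sigma)\subseteq\Sigma$. The closure $\Sigma'$ of $\Phi(\Sigma)$ is contained in $\Sigma$, so $\Phi(\Sigma')\subseteq\Phi(\Sigma)\subseteq\Sigma'$. By minimality, $\Phi(\Sigma)$ is dense in $\Sigma$.

Call $A\subseteq\X$ \emph{large} if $[A]$ meets $\Sigma$. If $A$ is large, then by density $A\in\Phi(\U)$ for some $\U\in\Sigma$. Hence there are $n\neq m$ such that $A-v_n(\U)$ and $A-v_m(\U)$ both belong to $\U$. In view of (ii), we have shown that for every large $A$ there are $a,b\in\X$ with $\|a-b\|\geq\eta$ such that $(A-a)\cap(A-b)$ is large.

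Starting from the large set $A_0=C_1$, we obtain vectors $a_k,b_k$ with $\|a_k-b_k\|\geq\eta$ such that all the sets
\[ A_k=(A_{k-1}-a_k)\cap(A_{k-1}-b_k) \]
are large, and in particular non-empty. If $x\in A_k$, then $x+c_1+\dots+c_k\in C_1$ for every choice of $c_j\in\{a_j,b_j\}$. Subtracting the sums given by two complementary choices, we get
\[ \Big\|\sum_{j\leq k}\pm(a_j-b_j)\Big\|\leq\diam(C_1) \]
for all signs. The Bessaga--Pe\l czy\'nski theorem concludes the proof.
\end{proof}

\begin{proposition}\label{prop:noc0}
Assume that $\widehat\X$ does not contain $c_0$ and let $\eta>0$. There are a finite-dimensional subspace $\E$ of $\X$ and $\e>0$ with the following property: for every finite-dimensional subspace $\Z$ there is $x\in B_\X$ such that
\[ \|x+w\|\geq1+\e\qquad\text{for all }w\in\Z\text{ with }\dist(w,\E)\geq\eta. \]
\end{proposition}

\begin{proof}
Suppose not, and put $r_n=4^{-n}$. Then we can choose inductively finite-dimensional subspaces $\{0\}=\E_1\subseteq\E_2\subseteq\cdots$ such that for every $x\in B_\X$ there is $w\in\E_{n+1}$ with
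\[ \dist(w,\E_n)\geq\eta\qquad\text{and}\qquad\|x+w\|\leq1+r_{n+1}. \]
Such $w$ belongs to the compact set $\{w\in\E_{n+1}\colon\dist(w,\E_n)\geq\eta,\ \|w\|\leq3\}$. Let $F_n$ be a finite $r_{n+1}$-dense subset of this set, and let $C_n=(1+r_n)B_\X$. Each $x\in C_{n+1}$ is within $r_{n+1}$ of $B_\X$, so there is $v\in F_n$ with $\|x+v\|\leq1+3r_{n+1}\leq1+r_n$. If $n<m$, then $F_n\subseteq\E_m$, so the distance between $F_n$ and $F_m$ is at least $\eta$. Thus Lemma~\ref{lem:cube} gives a contradiction.
\end{proof}

\subsection{Spaces containing \texorpdfstring{$c_0$}{c0}}
The conclusion of Proposition~\ref{prop:noc0} fails in $c_0$, so a different argument is needed. We attach three coordinates to each generator and find $d_0$ by successive rounding, as in Babai's nearest plane method \cite{Babai}.

\begin{proposition}\label{prop:c0}
If $\X$ is separable and $\widehat\X$ contains $c_0$, then $\gamma^*(\X)\leq\frac74$.
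\end{proposition}

\begin{proof}
Fix $0<t<\frac17$ and put $a=1-t$. Since $a/2>3t$, there is $\delta\in(0,\frac14)$ with
\begin{equation}\label{eq:delta}
1+a/2-\delta\geq(1+2\delta)(1+3t).
\end{equation}
By James' theorem, a small perturbation, and the Hahn--Banach theorem, there is a biorthogonal sequence $(e_n,f_n)$ in $\X\times\X^*$ with
\[ \Big\|\sum_n\lambda_ne_n\Big\|\leq\max_n|\lambda_n|\qquad\text{and}\qquad\|f_n\|\leq1+\delta \]
for all finitely supported $(\lambda_n)$. As $\X$ is separable, we may assume that $(f_n)$ is weak$^*$ convergent. Replacing $e_n$ and $f_n$ by $e_{2n}-e_{2n+1}$ and $\frac12(f_{2n}-f_{2n+1})$, we may assume that it is weak$^*$ null.

We run the greedy construction and keep the following structure. The current subgroup $\Lambda$ is generated by $g_1,\dots,g_n$, and there are disjoint three-element sets $T_1,\dots,T_n\subseteq\N$ and functionals $\varphi_m$ such that, for $m\in T_j$,
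\begin{equation}\label{eq:triang}
\|\varphi_m-f_m\|\leq\delta,\qquad\varphi_m(g_j)=a,\qquad\varphi_m(g_i)=0\quad(i<j).
\end{equation}
Let $u$ and $\Z$ be as in Lemma~\ref{lem:ext}. We choose integers $k_n,k_{n-1},\dots,k_1$, in this order. Given $k_i$ for $i>j$, put $z_j=u-\sum_{i>j}k_ig_i$ and label $T_j=\{l_j,m_j,r_j\}$ so that
\[ \varphi_{l_j}(z_j)\geq\varphi_{m_j}(z_j)\geq\varphi_{r_j}(z_j). \]
Then take $k_j$ with $|\varphi_{m_j}(z_j)-k_ja|\leq a/2$. Define
\[ d_0=\sum_{j\leq n}k_jg_j,\qquad x=\sum_{j\leq n}(e_{l_j}-e_{m_j}+e_{r_j})+\sum_{m\in T_{n+1}}e_m\in B_\X, \]
where $T_{n+1}$ consists of three new, sufficiently large indices. Since $\Z$ is finite dimensional, $\|f_m|_\Z\|\to0$. So, for $m\in T_{n+1}$, the Hahn--Banach theorem gives a functional that vanishes on $\Z$ and is as close to $f_m$ as we wish. As $f_m(x)=1$, after normalising we obtain $\varphi_m$ with $\varphi_m|_\Z=0$, $\varphi_m(x)=1$, and $\|\varphi_m-f_m\|\leq\delta$. In particular $\dist(x,\Z)\geq(1+2\delta)^{-1}\geq\frac23$, which is (a).

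To check (b), let $d=\sum k_i'g_i\neq d_0$ and $w=u-d$. Let $j$ be the largest index with $k_j'\neq k_j$. By \eqref{eq:triang}, $\varphi_m(w)=\varphi_m(z_j)-k_j'a$ for all $m\in T_j$. Therefore
\[ \varphi_{l_j}(w)\geq\varphi_{m_j}(w)\geq\varphi_{r_j}(w)\qquad\text{and}\qquad|\varphi_{m_j}(w)|\geq a/2. \]
The values of $\varphi_{l_j},\varphi_{m_j},\varphi_{r_j}$ at $x$ are within $\delta$ of $1,-1,1$ respectively. If $\varphi_{m_j}(w)\geq a/2$, then $\varphi_{l_j}(w+x)$ and $\varphi_{m_j}(w-x)$ are at least $1+a/2-\delta$. Otherwise, $\varphi_{m_j}(w+x)$ and $\varphi_{r_j}(w-x)$ are at most $-(1+a/2-\delta)$. These functionals have norm at most $1+2\delta$, so (b) follows from \eqref{eq:delta}.

The generator $g_{n+1}\in ax+\Z$ given by Lemma~\ref{lem:ext} satisfies \eqref{eq:triang}. Hence $\gamma^*(\X)\leq2/(1+t)$, and we let $t\to\frac17$.
\end{proof}

\begin{theorem}\label{thm:sep}
Every separable infinite-dimensional normed space satisfies $\gamma^*(\X)<2$.
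\end{theorem}

\begin{proof}
By Proposition~\ref{prop:c0}, we may assume that $\widehat\X$ does not contain $c_0$. Take $\E$ and $\e\leq\frac3{10}$ from Proposition~\ref{prop:noc0} with $\eta=\frac18$. We verify the assumptions of Proposition~\ref{prop:criterion} for $q=\dist(\cdot,\E)$. Let $\Z$ be finite dimensional. Enlarging it, we may assume that $\Z\supsetneq\E$. Let $x$ be given by Proposition~\ref{prop:noc0}, so that (ii) holds. If $w\in\Z$ and $q(w)\geq\frac18$, then the same is true of every element of $w+\E$, whence $q(x+w)\geq1$. If instead $q(w)<\frac18$, pick $w'\in\Z$ with $q(w')=\frac18$. Then $q(x+w)\geq q(x+w')-\frac14\geq\frac34$. This proves (i).
\end{proof}

\section{Reflexive spaces}\label{sec:refl}
Large $(1+\e)$-separated subsets of the unit sphere were found by Kania and Kochanek \cite{KK} in super-reflexive spaces, and by H\'ajek, Kania, and Russo \cite{HKR} in reflexive ones. The two theorems of this section are the corresponding results for $1$-dense subgroups.

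\subsection{Super-reflexive spaces}
\begin{theorem}\label{thm:super}
If $\X$ is infinite dimensional and isomorphic to a uniformly convex space $\Y$, then
\[ \gamma^*(\X)\leq\frac{2}{1+\frac13\delta_\Y(\frac14)}<2. \]
\end{theorem}

\begin{proof}
Transfer the norm of $\Y$ to an equivalent norm $|\cdot|$ on $\X$, and put $\delta=\delta_\Y(\frac14)\in(0,\frac18]$. For a small subspace $\E$ define
\[ q_\E(x)=\inf_{e\in\E}|x+e|,\qquad M(\E)=\sup_{x\in B_\X}q_\E(x). \]
By Riesz' lemma and the equivalence of the norms, the infimum $M$ of $M(\E)$ over all small $\E$ is positive. Choose a small $\E$ with $(1-\delta^2)M(\E)<M$, and put $q=q_\E/M(\E)\leq\|\cdot\|$.

Let $\Z$ be small; we may assume that $\Z\supseteq\E$. Since $M(\Z)\geq M$, there is $x\in B_\X$ with $q_\Z(x)>(1-\delta^2)M(\E)$. Thus
\begin{equation}\label{eq:far}
q(x+w)>1-\delta^2\geq\tfrac34\qquad\text{for all }w\in\Z.
\end{equation}
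Suppose that $w\in\Z$, $q(w)\geq\frac13$, and $\|x+w\|<1+\delta$. Then $q(x)$ and $q(x+w)$ are smaller than $1+\delta$. So there are $y\in x+\E$ and $y'\in x+w+\E$ with $|y|,|y'|\leq R\coloneqq(1+\delta)M(\E)$. Moreover, $|y-y'|\geq M(\E)/3\geq R/4$. Uniform convexity gives $\frac12|y+y'|\leq(1-\delta)R$, whence $q(x+w/2)\leq1-\delta^2$. This contradicts \eqref{eq:far}. Therefore Proposition~\ref{prop:criterion} applies with $\e=\delta$.
\end{proof}

\subsection{Reflexive spaces of regular density}
Throughout this subsection, $\X$ is reflexive and $\kappa=\dens(\X)$ is regular and uncountable. Lemma~\ref{lem:cube} can only deal with finitely many lattice points at a time. The remaining points will be controlled by the functionals from the next lemma, which is a dual form of the selection of exposed points in \cite{HKR}.

\begin{lemma}\label{lem:funct}
There are $b\in(0,1]$ and functionals $(f_\alpha)_{\alpha<\kappa}$ in $S_{\X^*}$ such that
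\begin{enumerate}
\item $\|f_\alpha\pm bf_\beta\|\leq1+b/4$ whenever $\alpha<\beta$;
\item for all $x\in\X$ and $\delta>0$, the set $\{\alpha\colon|f_\alpha(x)|\geq\delta\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $f\in\X^*$ fix $x_f\in S_\X$ with $f(x_f)=\|f\|$. Given $(f_\xi)_{\xi<\alpha}$, let $N_\alpha$ be the set of all $x_f$, where $f$ is a rational linear combination of these functionals. As $|N_\alpha|<\kappa$, the annihilator $\Y_\alpha=N_\alpha^\perp$ is a non-zero reflexive space. Let $f_\alpha$ be a unit vector of $\Y_\alpha$ at which the norm of $\Y_\alpha$ is Fr\'echet differentiable. The derivative is the evaluation at $x_{f_\alpha}$, and it vanishes on $\Y_{\alpha+1}$. Hence there is $b_\alpha\in\{1/n\colon n\in\N\}$ such that $\|f_\alpha+b_\alpha h\|\leq1+b_\alpha/4$ for all $h\in B_{\Y_{\alpha+1}}$. Passing to $\kappa$ many indices with the same $b_\alpha$, we get (i).

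If (ii) fails, there are $\alpha_1<\alpha_2<\cdots$ such that $(f_{\alpha_n})$ has a non-zero weak cluster point $f$. This $f$ vanishes on $N=\bigcup_nN_{\alpha_n}$ and lies in the closed span of the $f_{\alpha_n}$. But $N$ is norming for this span, so $f=0$, a contradiction.
\end{proof}

We fix such $b$ and $(f_\alpha)$, and write $q_\sigma(w)=\sup_{\alpha\geq\sigma}|f_\alpha(w)|$ for $\sigma<\kappa$. By (ii) and regularity, any fewer than $\kappa$ vectors are annihilated by $f_\alpha$ for all sufficiently large $\alpha$.

\begin{lemma}\label{lem:finite}
There are $\sigma<\kappa$ and $\e>0$ with the following property. Let $F\subseteq\X$ be a finite set on which $q_\sigma\geq\frac13$, let $\sigma<\tau<\kappa$, and let $\delta>0$. Then there are $x\in B_\X$ and $\beta\geq\tau$ such that
\begin{equation}\label{eq:fresh}
f_\beta(x)\geq1-\delta,\qquad|f_\alpha(x)|\leq\delta\quad(\sigma\leq\alpha<\tau),
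\end{equation}
and $\|x+w\|\geq1+\e$ for all $w\in F$.
\end{lemma}

\begin{proof}
Suppose not. For $\sigma<\kappa$ and $k\in\N$, let $F(\sigma,k)$, $\tau(\sigma,k)$, and $\delta(\sigma,k)$ witness that the property fails for $\sigma$ and $\e=1/k$. Pick also $x_\sigma\in S_\X$ with $f_\sigma(x_\sigma)=1$. If $\sigma$ is a non-zero limit ordinal, Lemma~\ref{lem:funct}(ii) gives $\varrho<\sigma$ such that
\begin{equation}\label{eq:fodor}
|f_\alpha(v)|\leq1/k\qquad\text{for }\varrho\leq\alpha<\sigma\text{ and }v\in F(\sigma,k)\cup\{x_\sigma\}.
\end{equation}
Apply Fodor's lemma for each $k$ and take the supremum of the resulting constant values. We obtain a single $\varrho<\kappa$ and unbounded sets $S_k\subseteq\kappa$ such that \eqref{eq:fodor} holds for all $k$ and all $\sigma\in S_k$.

Put $r_1=1$. Given $r_n$, choose an integer $k_n\geq2/r_n$ and $\sigma_n\in S_{k_n}$ with $\sigma_n>\varrho$. If $n>1$, we also require that $\sigma_n\geq\tau_{n-1}$ and that $q_{\sigma_n}$ vanishes on $F_{n-1}$. Then put
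\[ F_n=F(\sigma_n,k_n),\qquad\tau_n=\tau(\sigma_n,k_n),\qquad r_{n+1}=\tfrac12\min\{r_n,\delta(\sigma_n,k_n)\}. \]
The ordinals $\sigma_n$ increase to some $\sigma_\infty<\kappa$. Let $C_n$ be the set of all $x\in\X$ such that
\[ \|x\|\leq1+r_n,\qquad|f_\alpha(x)|\leq r_n\quad(\varrho\leq\alpha<\sigma_n),\qquad f_\beta(x)\geq1-r_n\text{ for some }\beta\geq\sigma_\infty. \]
These sets decrease. They are non-empty, since $x_\sigma\in C_n$ for every $\sigma\in S_{k_n}$ with $\sigma\geq\sigma_\infty$.

Let $x\in C_{n+1}$, with corresponding index $\beta$. The vector $x'=x/(1+r_{n+1})\in B_\X$ is within $r_{n+1}$ of $x$. It satisfies \eqref{eq:fresh} for $\sigma_n$, $\tau_n$, and $\delta(\sigma_n,k_n)$. Hence there is $v\in F_n$ with $\|x'+v\|<1+1/k_n$. Since $r_{n+1}+1/k_n\leq r_n$, we get $\|x+v\|\leq1+r_n$ and, by \eqref{eq:fodor}, $|f_\alpha(x+v)|\leq r_n$ for $\varrho\leq\alpha<\sigma_n$. Also $f_\beta(v)=0$, so $x+v\in C_n$.

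Finally, if $n<m$, the seminorm $q_{\sigma_m}$ vanishes on $F_n$ and is at least $\frac13$ on $F_m$. So these two sets have distance at least $\frac13$. By Lemma~\ref{lem:cube}, $\X$ contains $c_0$, which contradicts reflexivity.
\end{proof}

\begin{theorem}\label{thm:refl}
A reflexive space of regular uncountable density satisfies $\gamma^*(\X)<2$.
\end{theorem}

\begin{proof}
Take $\sigma$ and $\e$ from Lemma~\ref{lem:finite} and run the greedy construction with $t=\min\{\e/3,b/12\}$. We keep the following structure. The current subgroup $\Lambda$ is generated by $(g_i)_{i<j}$ for some ordinal $j<\kappa$, and there is a strictly increasing family $(\beta_i)_{i<j}$ in $[\sigma,\kappa)$ with
\begin{equation}\label{eq:triang2}
f_{\beta_i}(g_i)\geq1-2t,\qquad f_{\beta_i}(g_{i'})=0\quad(i'<i).
\end{equation}
For $i\leq j$, let $\Lambda_i$ be the subgroup generated by $(g_{i'})_{i'<i}$. For $y\in\X$ put
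\[ N(y,i)=\{d\in\Lambda_i\colon|f_{\beta_l}(y-d)|<1-3t\text{ for all }l<i\}. \]
We claim that $N(y,i)$ is finite for all $y$, and argue by induction on $i$. A non-zero $d\in N(y,i)$ can be written as $d=kg_l+d'$, where $l<i$, $k\neq0$, and $d'\in\Lambda_l$. Then $|f_{\beta_l}(y)-kf_{\beta_l}(g_l)|<1-3t$, whence $|f_{\beta_l}(y)|>t$. This leaves finitely many possibilities for $l$, and for each of them finitely many for $k$. As $d'\in N(y-kg_l,l)$, the claim follows.

Now let $u$ and $\Z$ be as in Lemma~\ref{lem:ext}. By \eqref{eq:triang2}, $q_\sigma(d)\geq1-2t\geq\frac23$ for all non-zero $d\in\Lambda$. So there is $d_0\in\Lambda$ such that $q_\sigma(u-d)\geq\frac13$ for all other $d\in\Lambda$. Choose $\tau<\kappa$ larger than $\sigma$ and all the $\beta_i$, such that $q_\tau$ vanishes on $\Z$. Apply Lemma~\ref{lem:finite} with $\delta=t$ and
\[ F=\{\pm(u-d)\colon d\in N(u,j)\setminus\{d_0\}\} \]
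to obtain $x$ and $\beta$. Then $\dist(x,\Z)\geq f_\beta(x)\geq1-t$, which gives (a). Condition (b) holds for $d\in N(u,j)\setminus\{d_0\}$ because $\e\geq3t$. If $d\in\Lambda\setminus N(u,j)$, there are $i<j$ and a sign $\theta$ with $\theta f_{\beta_i}(u-d)\geq1-3t$. Using \eqref{eq:fresh}, $f_\beta(u-d)=0$, and $t\leq b/12$, we obtain, with the same sign in both places,
\[ (\theta f_{\beta_i}\pm bf_\beta)(u-d\pm x)\geq1-4t+b(1-t)\geq(1+3t)(1+b/4). \]
By Lemma~\ref{lem:funct}(i), (b) holds for these $d$ as well. Finally, the new generator $g_j\in(1-t)x+\Z$ satisfies $f_\beta(g_j)\geq(1-t)^2\geq1-2t$. So \eqref{eq:triang2} persists with $\beta_j=\beta$.
\end{proof}

Together with Theorem~\ref{thm:sep}, this proves Theorem~\ref{mth:A}(III).

\section{Banach spaces with \texorpdfstring{$\gamma(\X)=2$ or $\gamma^*(\X)=2$}{gamma=2 or gamma*=2}}\label{sec:two}
Elton and Odell \cite{EO} observed that the unit ball of $c_0(\omega_1)$ contains no uncountable $(1+\e)$-separated set. We begin by isolating the property behind this fact; see \cite{Kosz} for related phenomena. Throughout, $\lambda$ is an infinite cardinal.

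\begin{definition}
A normed space $\X$ is \emph{$\lambda$-concentrated} if, for all $r,\e>0$ and every family $(x_\alpha)_{\alpha<\lambda^+}$ in $rB_\X$, there is $S\subseteq\lambda^+$ of cardinality $\lambda^+$ such that $\|x_\alpha-x_\beta\|\leq r+\e$ for all $\alpha,\beta\in S$.
\end{definition}

\begin{lemma}\label{lem:conc}
The class of $\lambda$-concentrated spaces contains all spaces of density at most $\lambda$. It is closed under subspaces, arbitrary $c_0$-sums, and $\ell_p$-sums of at most $\lambda$ spaces ($1\leq p<\infty$).
\end{lemma}

\begin{proof}
A space of density at most $\lambda$ is a union of $\lambda$ sets of diameter at most $\e$. This proves the first assertion, and the case of subspaces is clear. For the sums, by truncating we may assume that each $x_\alpha$ has finitely many non-zero components.

In a $c_0$-sum, pass to $\lambda^+$ vectors whose supports form a $\Delta$-system. Thin out the family once for each index in the root, so that the components at this index have mutual distances at most $r+\e$. At any other index, at most one vector is non-zero. So the resulting family has diameter at most $r+\e$.

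In an $\ell_p$-sum there are at most $\lambda$ possible supports. Hence we may assume that all $x_\alpha$ have the same support $T\neq\emptyset$. We may also assume that there are rationals $r_j$ with $\|x_\alpha(j)\|\leq r_j\leq\|x_\alpha(j)\|+\e/|T|$ for all $\alpha$ and all $j\in T$. Thin out so that $\|x_\alpha(j)-x_\beta(j)\|\leq r_j+\e/|T|$ for every $j\in T$. The resulting family has diameter at most $\|(r_j)\|_p+\e\leq r+2\e$.
\end{proof}

All spaces in the rest of this section have a normalised $1$-unconditional basis $(e_i)_{i\in I}$. For $A\subseteq I$, we let $P_A$ be the coordinate projection onto $\X_A=\overline{\spn}\{e_i\colon i\in A\}$. Given $\D\subseteq\X$ and $r>0$, we call $A$ \emph{saturated} if
\[ d\in\D\text{ and }\|d-P_Ad\|<r\quad\Longrightarrow\quad d\in\X_A. \]

\begin{lemma}\label{lem:sat}
Let $\X$ be $\lambda$-concentrated, let $\D$ be $s$-separated, and let $0<r<s$. Then every subset of $I$ of cardinality at most $\lambda$ is contained in a saturated set of cardinality at most $\lambda$.
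\end{lemma}

\begin{proof}
Every ball of radius $r$ contains at most $\lambda$ points of $\D$. If $|A|\leq\lambda$, then $\X_A$ has a dense subset of cardinality at most $\lambda$, so at most $\lambda$ points $d\in\D$ satisfy $\|d-P_Ad\|<r$. Let $A'$ be the union of $A$ and the (countable) supports of these points. Starting from the given set $A_0$, put $A_{n+1}=A_n'$ and $A=\bigcup_nA_n$. If $d\in\D$ and $\|d-P_Ad\|<r$, then $\|d-P_{A_n}d\|<r$ for some $n$. Hence $d\in\X_{A_{n+1}}\subseteq\X_A$.
\end{proof}

Thus the part of a centre outside a saturated set is either zero or large. We now show that such centres cannot cover a long vector that is spread thinly along a chain of saturated sets.

\begin{theorem}\label{thm:spread}
Let $\X$ be a $\lambda$-concentrated Banach space with a normalised $1$-unconditional basis $(e_i)_{i\in I}$. Assume that there are disjoint sets $I_1,I_2,\ldots\subseteq I$, each of cardinality larger than $\lambda$, such that
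\[ c_n\coloneqq\inf\{\|e_{i_1}+\dots+e_{i_n}\|\colon i_k\in I_k\}\longrightarrow\infty. \]
Then $\gamma(\X)=2$.
\end{theorem}

\begin{proof}
Otherwise, by \eqref{eq:scale}, there is a $1$-dense set $\D$ that is $s$-separated for some $s>1$. Choose $r$, $t$, and $n$ with $1<1+t<r<s$ and $tc_n>1$. By Lemma~\ref{lem:sat}, we can choose inductively saturated sets $A_0\subseteq A_1\subseteq\dots\subseteq A_n$ of cardinality at most $\lambda$ and indices $i_k\in I_k\cap(A_k\setminus A_{k-1})$. Put $u=t(e_{i_1}+\dots+e_{i_n})$ and take $d\in\D$ with $\|u-d\|\leq1$.

Since $u\in\X_{A_n}$, we have $\|d-P_{A_n}d\|\leq\|d-u\|<r$, so $d\in\X_{A_n}$. If $d\in\X_{A_k}$ for some $k\geq1$, then
\[ \|d-P_{A_{k-1}}d\|=\|P_{A_k\setminus A_{k-1}}(d-u)+te_{i_k}\|\leq1+t<r, \]
so $d\in\X_{A_{k-1}}$. We conclude that $d\in\X_{A_0}$. But then $u=P_{I\setminus A_0}(u-d)$ has norm at most $1$, which contradicts $tc_n>1$.
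\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth:B}]
By Lemma~\ref{lem:conc}, the space is $\omega$-concentrated. Its natural basis is indexed by $\N\times\kappa$, and Theorem~\ref{thm:spread} applies with $I_k=\{k\}\times\kappa$ and $c_n=n^{1/p}$.
\end{proof}

\subsection{A tiling without efficient lattice packings}
Let $\kappa=\mathfrak c^+$, so that $\kappa\geq\omega_2$ and $\kappa^\omega=\kappa$. Define
\[ \W=\Big(\bigoplus_{j<\omega_1}c_0(\omega_2)\Big)_{\ell_1},\qquad\Y=\Big(\bigoplus_{\xi<\kappa^+}\W\Big)_{c_0},\qquad\X=\Y\oplus_\infty\ell_1(\kappa). \]
Note that $\W$ and $\ell_1(\kappa)$ have cardinality at most $\kappa$. We show that $\X$ is as in Theorem~\ref{mth:C}. The summand $\ell_1(\kappa)$ is used to separate the centres of a tiling, as in Klee's construction \cite{Klee}. It is of no help to a lattice, because lattices pass to quotients.

\begin{proof}[Proof of Theorem~\ref{mth:C}]
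\textbf{Step 1: $\gamma^*(\X)=2$.} The natural basis of $\X$ is indexed by the disjoint union $I$ of $\kappa^+\times\omega_1\times\omega_2$ and $\kappa$. By Lemma~\ref{lem:conc}, $\X$ is $\kappa$-concentrated and $\Y$ is $\omega_1$-concentrated. Suppose that $\Lambda$ is a $1$-dense and $s$-separated subgroup of $\X$, where $s>1$, and fix $r\in(1,s)$. By Lemma~\ref{lem:sat} with $\D=\Lambda$, there is a saturated set $A$ of cardinality $\kappa$ that contains all the indices of $\ell_1(\kappa)$.

The set $P_{I\setminus A}(\Lambda)$ is $1$-dense in $\X_{I\setminus A}$. Its non-zero elements have norm at least $r$, because $A$ is saturated. Being a subgroup, it is therefore $r$-separated, and so $\gamma(\X_{I\setminus A})<2$. On the other hand, $\X_{I\setminus A}\subseteq\Y$ is $\omega_1$-concentrated, and there is $\xi<\kappa^+$ such that $\{\xi\}\times\omega_1\times\omega_2$ is disjoint from $A$. Theorem~\ref{thm:spread}, with $I_k=\{\xi\}\times\{k\}\times\omega_2$ and $c_n=n$, yields $\gamma(\X_{I\setminus A})=2$. This contradiction and \eqref{eq:known} give $\gamma^*(\X)=2$.
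\smallskip

\textbf{Step 2: the tiling.} We need a $2$-separated and $1$-dense subset of $\X$. For a finite set $G\subseteq\kappa^+$ and $a>0$, let
\[ R(G,a)=\{(y,z)\in\X\colon y(\xi)=0\text{ for }\xi\notin G,\ \|y(\xi)\|>a\text{ for }\xi\in G\}. \]
It suffices to find, for each $G$, a $2$-separated set $\D_G\subseteq R(G,2)$ such that every point of $R(G,1)$ is within distance $1$ of $\D_G$, the distance being attained. Indeed, points of $\D_G$ and $\D_{G'}$, for $G\neq G'$, differ by more than $2$ at any $\xi$ in the symmetric difference of $G$ and $G'$. Moreover, given $(y,z)\in\X$, the set $G=\{\xi\colon\|y(\xi)\|>1\}$ is finite and $(y1_G,z)\in R(G,1)$. A point of $\D_G$ within distance $1$ of $(y1_G,z)$ is also within distance $1$ of $(y,z)$. So $\bigcup_G\D_G$ is the required set.

Fix $G$ and enumerate $R(G,1)$ in order type $\kappa$. We go through this list and add at most one centre at each step. Each centre $d=(y_d,z_d)$ will come with an index $\nu_d<\kappa$ such that $z_d(\nu_d)=1$, and these indices will be distinct. Let $u=(y,z)$ be the current point. If $\|u-d\|\leq1$ for a previous centre $d$, we do nothing. Otherwise, as there are fewer than $\kappa$ previous centres, we can pick $\nu<\kappa$ outside the supports of $z$ and of all the $z_d$.

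Call a previous centre $d$ \emph{close} if $\|z-z_d\|<1$. In that case $z(\nu_d)\neq0$, so there are only countably many close centres. Hence there is $j<\omega_1$ such that the $j$-th components of $y(\xi)$ and $y_d(\xi)$ vanish for all $\xi\in G$ and all close $d$. Let $h$ be a unit vector in the $j$-th summand of $\W$, and add the centre
\[ c=(y+h1_G,\ z+e_\nu),\qquad\nu_c=\nu. \]
Then $\|c-u\|=1$. Also $c\in R(G,2)$, because $\|y(\xi)+h\|=\|y(\xi)\|+1$ for $\xi\in G$. If $d$ is not close, then $\|c-d\|\geq\|z-z_d\|+1\geq2$. If $d$ is close, then $\|u-d\|>1$ forces $\|y(\xi)-y_d(\xi)\|>1$ for some $\xi\in G$, whence $\|c-d\|\geq\|y(\xi)-y_d(\xi)\|+1>2$. This completes the construction.
\end{proof}

\section{Renormings of \texorpdfstring{$\ell_2$ and $\C(\K)$}{l2 and C(K)} spaces}\label{sec:classical}
By Theorem~\ref{thm:super}, the constants of all renormings of $\ell_2$ stay uniformly away from $2$. We now show that they can exceed $\sqrt2$. As in \cite{Swanepoel}, we look for a point that is close to infinitely many balls. The new feature is that we also keep it close to one prescribed ball.

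\begin{theorem}\label{thm:hilbert}
If $2<p<\infty$, then $\gamma(\ell_2\oplus_p\R)>\sqrt2$.
\end{theorem}

\begin{proof}
Suppose not. Put $h=\frac14$ and $\rho(t)=(1-|t|^p)^{1/p}$ for $|t|\leq1$. Fix $\eta\in(0,\frac1{10})$. By \eqref{eq:scale}, there is a $1$-dense set $\D$ that is $s$-separated for $s=\sqrt2-\eta$, and we may assume that $0\in\D$. Let $\D'$ consist of those $d=(y_d,t_d)\in\D$ with $|t_d-h|\leq1$. For $d\in\D'$ and $y\in\ell_2$ put
\[ \pi_d(y)=\|y-y_d\|^2-\rho(t_d-h)^2. \]
Thus $\|(y,h)-d\|\leq1$ if and only if $\pi_d(y)\leq0$. Consider the set
\[ V=\{y\in\ell_2\colon\pi_0(y)\leq\pi_d(y)\text{ for all }d\in\D'\}. \]
Since $s-h>1$, we have $\pi_d(0)>0>\pi_0(0)$ for $d\neq0$, so $0\in V$. Since $\D$ is $1$-dense, $\pi_0\leq0$ on $V$; that is, $V\subseteq\rho(h)B_{\ell_2}$. Take $y\in V$ with $\|y\|^2>\sup_{y'\in V}\|y'\|^2-\eta^2$.

We claim that $Q=\{d\in\D'\colon\pi_d(y)\leq\pi_0(y)+6\eta\}$ is infinite. Otherwise, let $v$ be a unit vector orthogonal to $y$ and to $y_d$ for all $d\in Q$, and put $y'=y+\eta v$. Then
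\[ \pi_d(y')-\pi_0(y')=\pi_d(y)-\pi_0(y)-2\eta\langle v,y_d\rangle. \]
This is non-negative if $d\in Q$, and also if $d\notin Q$ and $\|y_d\|\leq3$. If $\|y_d\|>3$, then $\pi_d(y')>1>\eta^2\geq\pi_0(y')$. Hence $y'\in V$. As $\|y'\|^2=\|y\|^2+\eta^2$, this contradicts the choice of $y$.

Therefore there are distinct non-zero $d_n\in Q$ such that $t_{d_n}-h\to\tau$, $\|y_{d_n}-y\|\to r$, and $y_{d_n}-y\to z$ weakly, for some $\tau$, $r$, and $z$. Passing to the limit in $\pi_{d_n}(y)\leq6\eta$, in $\|d_n-d_m\|\geq s$, and in $\|d_n\|\geq s$, we obtain respectively
\[ r^2\leq\rho(\tau)^2+6\eta,\qquad s^2\leq2(r^2-\|z\|^2),\qquad s^p\leq\big(\rho(h)^2+2\|z\|+r^2\big)^{p/2}+|h+\tau|^p. \]
Now let $\eta\to0$. The first two inequalities force $r\to1$, $\|z\|\to0$, and $\tau\to0$. The third one then becomes
\[ 2^{p/2}-1\leq(1+\rho(h)^2)^{p/2}-\rho(h)^p. \]
This is impossible, since $\rho(h)<1$ and the function $a\mapsto(1+a^2)^{p/2}-a^p$ is strictly increasing on $[0,1]$ for $p>2$.
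\end{proof}

We turn to $\C(\K)$ spaces. It is proved in \cite[Section 4.1]{DRSS} that $\gamma^*(\C(\K))=1$ if $\K$ is a perfect compact metric space, or if it is zero-dimensional. We use the first result and glue it to the construction behind the second.

\begin{theorem}\label{thm:CK}
$\gamma^*(\C(\K))=1$ for every compact metric space $\K$.
\end{theorem}

\begin{proof}
Let $P$ be the perfect kernel of $\K$, so that $\K\setminus P$ is countable and open. Fix $\e>0$ and a $2$-separated, $(1+\e)$-dense subgroup $\Lambda_P$ of $\C(P)$; if $P=\emptyset$, let $\Lambda_P=\{0\}$. By Tietze's theorem, the restriction map $\C(\K)\to\C(P)$ has a linear right inverse $L$, which need not be bounded. Let $G$ be the group of all continuous functions $\K\to2\ZZ$ that vanish on $P$, and put $\Lambda=L(\Lambda_P)+G$. A non-zero element of $\Lambda$ either restricts to a non-zero element of $\Lambda_P$ or belongs to $G$. So $\Lambda$ is $2$-separated.

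Given $f\in\C(\K)$, choose $d\in\Lambda_P$ such that $h=f-Ld$ satisfies $|h|\leq1+\e$ on $P$. The compact set $\{|h|\geq1+2\e\}$ lies in $\K\setminus P$. As the latter is countable and open, its points have neighbourhood bases of clopen sets. So we can cover $\{|h|\geq1+2\e\}$ by finitely many disjoint clopen subsets of $\K\setminus P$, on each of which $h$ oscillates by at most $\e$. On each of these sets, let $g$ be an even integer nearest to some value of $h$ there, and put $g=0$ elsewhere. Then $g\in G$ and $\|h-g\|\leq1+2\e$. Hence $\Lambda$ is $(1+2\e)$-dense.
\end{proof}

\section{Open problems}\label{sec:problems}
Theorems~\ref{mth:A} and~\ref{mth:B} determine all densities in which $\gamma(\X)=2$ can occur. For reflexive spaces we have found the least such density, but our proof does not cover the following case.

\begin{problem}
Is $\gamma^*(\X)<2$ for every reflexive space whose density is singular and has uncountable cofinality?
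\end{problem}

Proposition~\ref{prop:noc0} gives no estimate for $\e$. By \eqref{eq:known}, no bound smaller than $2$ holds for all separable spaces, but the Kottman constant might be the only obstruction.

\begin{problem}
Given $\theta>1$, is there $c<2$ such that $\gamma^*(\X)\leq c$ for every separable $\X$ with $K(\X)\geq\theta$? What is the supremum of $\gamma$ over all renormings of $\ell_2$?
\end{problem}

Finally, the example in Theorem~\ref{mth:C} is very large. By Theorem~\ref{thm:sep}, no separable infinite-dimensional space has such a gap, but a smaller one is not excluded.

\begin{problem}
Is there a separable infinite-dimensional Banach space with $\gamma(\X)<\gamma^*(\X)$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AD} S.~Ahrend and M.~Dutour Sikiri\'c, \emph{New best-known coverings, packing-coverings and quantizers in low dimensions}, arXiv:2609.30513.
\bibitem{AK} F.~Albiac and N.J.~Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics 233, Springer, 2006.
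\bibitem{Babai} L.~Babai, \emph{On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica \textbf{6} (1986), 1--13.
\bibitem{CPZ} E.~Casini, P.L.~Papini, and C.~Zanco, \emph{Separation and approximation in normed linear spaces}, 1986.
\bibitem{DRSS} C.A.~De~Bernardi, T.~Russo, \c S.~Sezgek, and J.~Somaglia, \emph{Packings in classical Banach spaces}, arXiv:2602.12934.
\bibitem{DRS} C.A.~De~Bernardi, T.~Russo, and J.~Somaglia, \emph{Lattice tilings of Hilbert spaces}, arXiv:2505.04267.
\bibitem{DGZ} R.~Deville, G.~Godefroy, and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, 1993.
\bibitem{EO} J.~Elton and E.~Odell, \emph{The unit ball of every infinite-dimensional normed linear space contains a $(1+\e)$-separated sequence}, Colloq. Math. \textbf{44} (1981), 105--109.
\bibitem{Enflo} P.~Enflo, \emph{Banach spaces which can be given an equivalent uniformly convex norm}, Israel J. Math. \textbf{13} (1972), 281--288.
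\bibitem{HKR} P.~H\'ajek, T.~Kania, and T.~Russo, \emph{Separated sets and Auerbach systems in Banach spaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6961--6998.
\bibitem{HS} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v Cech compactification}, 2nd ed., De Gruyter, 2012.
\bibitem{Jech} T.~Jech, \emph{Set theory}, 3rd ed., Springer, 2003.
\bibitem{KK} T.~Kania and T.~Kochanek, \emph{Uncountable sets of unit vectors that are separated by more than $1$}, Studia Math. \textbf{232} (2016), 19--44.
\bibitem{Klee} V.~Klee, \emph{Dispersed Chebyshev sets and coverings by balls}, Math. Ann. \textbf{257} (1981), 251--260.
\bibitem{Kosz} P.~Koszmider, \emph{Banach spaces in which large subsets of spheres concentrate}, arXiv:2104.05335.
\bibitem{McMullen} P.~McMullen, \emph{Convex bodies which tile space by translation}, Mathematika \textbf{27} (1980), 113--121.
\bibitem{Rogers} C.A.~Rogers, \emph{A note on coverings and packings}, J. London Math. Soc. \textbf{25} (1950), 327--331.
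\bibitem{Swanepoel} K.J.~Swanepoel, \emph{Simultaneous packing and covering in sequence spaces}, Discrete Comput. Geom. \textbf{42} (2009), 335--340.
\end{thebibliography}
\end{document}
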